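\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,bm,enumerate}
\usepackage[margin=2cm]{geometry}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\artanh}{\mathrm{artanh}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hh}{\bm{H}}
\begin{document}
\title{Exact quantum states and global dynamics in loop quantum Brans-Dicke cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When its Euclidean and Lorentzian terms are quantized separately, loop quantum Brans-Dicke cosmology is known to have effective vacuum solutions that bounce from a de Sitter universe to a classical one. Here the vacuum quantum constraint itself is solved, in a natural factor ordering, for every coupling $\omega>-3/2$. It is essentially self-adjoint if and only if $\omega\le 8/3$. Its physical states are exponentially suppressed below the minimal volume of the effective theory, and for $\omega>8/3$ they contain an explicit de Sitter branch. For $\omega>8/3$ the effective bounce is also proved to persist in the presence of any barotropic fluid whose pressure lies between zero and its energy density. The bounce is unique for $\omega\ge 13/3$, and this bound is sharp.
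\end{abstract}

\section{Introduction}
A quantum theory of gravity should explain what replaces the big bang. Loop quantum cosmology (LQC) addresses this question by applying the methods of loop quantum gravity \cite{AL,QSD} to homogeneous spacetimes, and it predicts a bounce \cite{APS}. For general relativity with a massless scalar field, this prediction does not rest on effective equations alone, because a suitable choice of lapse and factor ordering makes the quantum constraint exactly solvable \cite{ACS}.

Less is known about Brans-Dicke theory \cite{BD}. Loop quantum Brans-Dicke cosmology (LQBDC) was formulated in the Jordan frame in \cite{ZAM}. Its effective equations were later reanalyzed and extended to general scalar-tensor theories \cite{Han} and to the Bianchi I model \cite{Sharma}. A physical Hilbert space has been obtained for the conformal coupling $\omega=-3/2$, which has an additional constraint \cite{conformal}. To our knowledge, the Jordan-frame quantum constraint has not been solved for $\omega>-3/2$.

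The Lorentzian term of the constraint can be regularized separately from the Euclidean term, as in the full theory \cite{YDM}. In general relativity this produces a de Sitter epoch on one side of the bounce, which has been studied both effectively \cite{LSW,SS} and in the quantum theory \cite{ADLP}. Song, Zhang and Ma \cite{SZM} applied this regularization to LQBDC. They derived an effective constraint and integrated it in vacuum after dropping a residual term of order $\hbar^2$. For $\omega>8/3$ they found an evolution from a contracting de Sitter universe to a classical Brans-Dicke solution. Their evidence that there is only one bounce was numerical, and neither quantum states nor matter were considered.

In this paper we solve the vacuum quantum theory, and we derive the exclusion of small volumes and the de Sitter branch from its exact wave functions. We then prove the effective bounce in the presence of matter and determine exactly when it is unique. Several tools come from earlier work. The $\mathfrak{su}(1,1)$ structure of LQC was used in \cite{Bojowald,LMB}, and generating functions in \cite{CKB}. The Schr\"odinger operators with exponential potentials to which our problem reduces were analyzed in \cite{KT,FS,DL}, and they also occur in Wheeler-DeWitt cosmology \cite{ALNW}.

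Section \ref{se:two} recalls the model. In Sec.~\ref{se:three} the constraint operator is diagonalized and the physical Hilbert space is constructed. The wave functions are studied at small and large volume in Sec.~\ref{se:four}. Section \ref{se:five} treats the effective dynamics with matter, and Sec.~\ref{se:six} discusses the results.

\section{The model and its kinematics}\label{se:two}
We use the variables of \cite{SZM} for the spatially flat isotropic model. They satisfy $\{b,v\}=2/\hbar$ and $\{\phi,\pi_\phi\}=1$, and the elementary cell has volume $V=2\pi\gamma\ell_p^2\sqrt\Delta\,|v|$. Here $\gamma$ is the Barbero-Immirzi parameter and $\Delta$ is the area gap. We take $v>0$ and $\phi>0$, and we write $\kappa=8\pi G$ and $\alpha=6\pi\gamma\ell_p^2/\sqrt\Delta$. The coupling $\omega>-3/2$ enters through
\begin{equation}
\epsilon=\sqrt{\frac{3}{2\omega+3}},\qquad \sigma=\frac53\epsilon,\qquad \delta=1-\sigma^2=\frac{2(3\omega-8)}{3(2\omega+3)} .
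\end{equation}
Thus $\delta>0$ means $\omega>8/3$. Define
\begin{equation}
W=v\sin^2b,\qquad P=\frac v4\sin2b,\qquad Y=\frac{\phi\pi_\phi}{\hbar},\qquad Q=\epsilon\Big(P+\frac23Y\Big).
\end{equation}
The effective constraint integrated in \cite{SZM}, taken with the lapse $N=\gamma^2v\phi/4\alpha$, is
\begin{equation}\label{eq:C}
C=\frac{\gamma^2}{4}\phi^2W^2-P^2+Q^2 .
\end{equation}
The classical constraint results from omitting the first term and replacing $\sin2b$ by $2b$. The quantity $D=Q-\sigma P=\frac23\epsilon(Y-P)$ Poisson commutes with $C$.

In the quantum theory $e^{ib/2}|v\rangle=|v+1\rangle$. We work in the usual sector spanned by $|n\rangle:=|v=4n\rangle$ with $n=1,2,\dots$. With $y=\ln\phi$, the scalar sector $L^2(\mathbb R_+,\d\phi)$ is unitarily equivalent to $L^2(\mathbb R,\d y)$, where the symmetrically ordered $\hat Y$ is $-i\partial_y$. The kinematical Hilbert space is therefore $\mathcal H=\ell^2(\mathbb N)\otimes L^2(\mathbb R,\d y)$. Let $\mathcal D$ be the space of finite sums of vectors $|n\rangle\otimes f$ with $f\in C_c^\infty(\mathbb R)$.

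\section{Solvable Hamiltonian constraint operator}\label{se:three}
The operator of \cite{SZM} is the sum of a Euclidean term $\hat\cc_1$, a Lorentzian term $\hat\cc_2$ and a term $\hat\cc_3$ that corresponds to $Q^2$. Between the states $|n\rangle$, the matrix elements of the first two are exactly those of
\begin{equation}
\hat\cc_1=\alpha\phi\,\sin b\;\hat v\,\sin b,\qquad
\hat\cc_2=-\frac{\alpha}{4\gamma^2}\Big(\gamma^2\phi+\frac1\phi\Big)\sin2b\;\hat v\,\sin2b .
\end{equation}
We multiply them by $|\hat N|^{1/2}$ on both sides, which decouples our sector from $v\le0$. Since $\hat v=-2i\partial_b$, one has $f(b)\hat vf(b)=\frac12(f^2\hat v+\hat vf^2)$, and hence
\[
\sin b\;\hat v\sin b-\tfrac14\sin2b\;\hat v\sin2b=\sin^2b\;\hat v\sin^2b .
\]
The two terms therefore add up to $\frac{\gamma^2}{4}\phi^2\hat W^2-\hat P^2$, where $\hat W=\sqrt{\hat v}\sin^2b\sqrt{\hat v}$ and $\hat P=\frac14\sqrt{\hat v}\sin2b\sqrt{\hat v}$. Explicitly,
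\begin{equation}\label{eq:WP}
\begin{aligned}
\hat W|n\rangle&=2n|n\rangle-\sqrt{n(n+1)}\,|n+1\rangle-\sqrt{n(n-1)}\,|n-1\rangle,\\
2i\hat P|n\rangle&=\sqrt{n(n+1)}\,|n+1\rangle-\sqrt{n(n-1)}\,|n-1\rangle .
\end{aligned}
\end{equation}
In $\hat\cc_3$, Ref.~\cite{SZM} uses a second ordering of the same function $P$, with $n\pm\frac12$ in place of $\sqrt{n(n\pm1)}$. We instead use the single operator \eqref{eq:WP} throughout and order this term as a square. The constraint operator studied here is thus
\begin{equation}\label{eq:Chat}
\hat C=\frac{\gamma^2}{4}\phi^2\hat W^2-\hat P^2+\epsilon^2\Big(\hat P+\frac23\hat Y\Big)^2\qquad\text{on }\mathcal D .
\end{equation}

This is a fourth-order difference operator in $n$, coupled to a differential operator in $\phi$. To separate it, put $u=e^x$ and identify $|n\rangle$ with
\begin{equation}
e_n(x)=\frac{u\,\ell_n(u)}{\sqrt n},\qquad \ell_n(u)=e^{-u/2}L^{(1)}_{n-1}(u).
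\end{equation}
Here $L_j^{(1)}$ are the Laguerre polynomials, so the $e_n$ form an orthonormal basis of $L^2(\mathbb R,\d x)$. The identities
\[
uL^{(1)}_j=(j+1)\big(2L^{(1)}_j-L^{(1)}_{j+1}-L^{(1)}_{j-1}\big),\qquad
u\,\partial_uL^{(1)}_j=jL^{(1)}_j-(j+1)L^{(1)}_{j-1}
\]
show that Eq.~\eqref{eq:WP} becomes
\begin{equation}
\hat W=e^x,\qquad \hat P=-i\partial_x .
\end{equation}
In particular, the function \eqref{eq:C} is the exact Weyl symbol of $\hat C$ in the coordinates $(x,y)$.

The closure of $\hat C$ on $\mathcal D$ coincides with its closure on $C_c^\infty(\mathbb R^2)$. Indeed, $e_n$ and its derivatives decay exponentially as $x\to-\infty$ and faster than any exponential as $x\to\infty$. Cutoffs in $x$ therefore approximate any element of $\mathcal D$ in the graph norm. Conversely, $e_n$ is an eigenfunction of $-\partial_xe^{-x}\partial_x+e^x/4$ with eigenvalue $n$, and this operator preserves $C_c^\infty$. The Laguerre coefficients of a test function and of its $y$-derivatives thus decay faster than any power of $n$, uniformly in $y$. Since the matrix elements in Eq.~\eqref{eq:Chat} grow only as $n^2$, the Laguerre series converges in the graph norm.

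Now set $z=x+y$ and $\chi=3y/2\epsilon$, so that $\hat P=-i\partial_z$ and $\hat D=-i\partial_\chi$. A Fourier transformation in $\chi$ replaces $\hat D$ by a number $q$ and decomposes $\hat C$ into the operators
\begin{equation}
\hat C_q=\frac{\gamma^2}{4}e^{2z}-\delta\hat P^2+2\sigma q\hat P+q^2 .
\end{equation}
For $\delta=0$ and $q\ne0$, conjugation by $\exp(-i\gamma^2e^{2z}/16q)$ turns $\hat C_q$ into $2q\hat P+q^2$, which is essentially self-adjoint on $C_c^\infty(\mathbb R)$. For $\delta\neq0$, put $k=q/\delta$ and $\lambda=\gamma/(2\sqrt{|\delta|})$. Completing the square gives
\begin{equation}\label{eq:Theta}
e^{-i\sigma kz}\,\hat C_q\,e^{i\sigma kz}=-\delta\cdot(\hat\Theta-k^2),\qquad \hat\Theta=-\partial_z^2-\sgn(\delta)\lambda^2e^{2z}.
\end{equation}

We use the following known facts about $\hat\Theta$ on $C_c^\infty(\mathbb R)$ \cite{KT,FS,DL}. For $\delta<0$ it is essentially self-adjoint and nonnegative. For $\delta>0$ its deficiency indices are $(1,1)$. Its extensions are then labeled by an angle $\theta$ modulo $\pi$, such that the eigenfunctions are asymptotic to multiples of $e^{-z/2}\cos(\lambda e^z+\pi/4-\theta)$ as $z\to\infty$. In both cases the positive spectrum is simple and absolutely continuous. If the eigenfunction with eigenvalue $k^2$ is normalized to $ae^{ikz}+\bar ae^{-ikz}$ as $z\to-\infty$, with $|a|=1$, the spectral measure is $\d k/2\pi$ on $k>0$.

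A vector solves $\hat C^\dagger\psi=\pm i\psi$ exactly when its Fourier transform $\tilde\psi(\cdot,q)$ solves the corresponding equation for $\hat C_q^\dagger$ for almost every $q$. For $\delta>0$ both deficiency spaces are therefore copies of $L^2(\mathbb R,\d q)$, and a unitary map between them that commutes with $\hat D$ is a $q$-dependent phase. This leaves two cases.
\begin{enumerate}[(i)]
\item For $-3/2<\omega\le8/3$, the operator $\hat C$ is essentially self-adjoint.
\item For $\omega>8/3$, its deficiency indices are infinite. The self-adjoint extensions that commute with $\hat D$ are labeled by measurable functions $\theta(q)$. We fix any one of them.
\end{enumerate}

For each $q\neq0$ there is one generalized zero mode $\Psi_q=e^{iq\chi}g_q(Z)$, where $Z=e^z$. In terms of the modified Bessel function $K_{ik}$,
\begin{equation}\label{eq:g}
g_q(Z)=\begin{cases}
N_kZ^{i\sigma k}\big[e^{-i\theta}K_{ik}(-i\lambda Z)+e^{i\theta}K_{ik}(i\lambda Z)\big],&\delta>0,\\[2pt]
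Z^{-iq/2}\exp(-i\gamma^2Z^2/16q),&\delta=0,\\[2pt]
2|\Gamma(ik)|^{-1}Z^{i\sigma k}K_{ik}(\lambda Z),&\delta<0,
\end{cases}
\end{equation}
with $N_k=|\Gamma(ik)\cosh(\pi k/2-i\theta)|^{-1}$. The required behavior at large $Z$ follows from $K_{ik}(\zeta)=\sqrt{\pi/2\zeta}\,e^{-\zeta}(1+O(1/\zeta))$. For $\delta\ne0$ the expansion of $K_{ik}$ at the origin gives
\begin{equation}\label{eq:smallZ}
g_q=a_+Z^{iP_+}+a_-Z^{iP_-}+O(Z^2),\qquad P_\pm=(\sigma\pm1)k .
\end{equation}
Here $a_+=\bar a_-$ has modulus one. Its phase is that of $(\lambda/2)^{ik}\Gamma(-ik)\cosh(\pi k/2-i\theta)$ for $\delta>0$, and that of $(\lambda/2)^{ik}\Gamma(-ik)$ for $\delta<0$.

Group averaging defines the physical norm of a test state through the density at zero of its spectral measure for $\hat C$ \cite{Marolf}. We take test states for which $\tilde\psi(z,q)$ is smooth and compactly supported away from $q=0$. The change of spectral variable from $\sqrt{\hat\Theta}$, or from $\hat P$ if $\delta=0$, to $\hat C_q$ has Jacobian $2|q|$ at the zero mode. Hence, for every $\omega>-3/2$,
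\begin{equation}\label{eq:phys}
\|\psi\|^2_{\rm phy}=\int\frac{\d q}{4\pi|q|}\,\Big|\int\d z\;\overline{g_q(e^z)}\,\tilde\psi(z,q)\Big|^2,\qquad
\mathcal H_{\rm phy}=L^2\Big(\mathbb R,\frac{\d q}{4\pi|q|}\Big).
\end{equation}
The Dirac observable $\hat D$ acts on $\mathcal H_{\rm phy}$ as multiplication by $q$.

\section{The physical states}\label{se:four}
To see what these states say about the geometry, we return to the volume representation. There $\Psi_q(v=4n,\phi)=e^{iq\chi}\psi_n$, with
\begin{equation}\label{eq:psin}
\psi_n=\frac1{\sqrt n}\int_0^\infty\ell_n(u)\,g_q(\phi u)\,\d u .
\end{equation}
The decay of $e_n$ allows integration by parts, so these functions solve the difference-differential equation $\hat C\Psi=0$ exactly. Both limits of $\psi_n$ will be obtained from the generating function of the Laguerre polynomials,
\begin{equation}\label{eq:gen}
\sum_{n\ge1}\ell_n(u)t^n=\frac{t\,e^{-pu}}{(1-t)^2},\qquad p=\frac{1+t}{2(1-t)},\qquad |t|<1 .
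\end{equation}

We begin with small volumes, where we estimate Eq.~\eqref{eq:psin} by rotating the contour. Fix $\beta_0\in(0,\pi/2)$, let $|q|$ be large, and put
\[
\beta=\beta_0-\frac1{|q|},\qquad t_0=\tan\Big(\frac\pi4-\frac{\beta_0}2\Big),\qquad P_0=\frac{|q|}{1+\sigma}.
\]
Note that $P_0=|1-\sigma||k|$ if $\delta\ne0$. On the circle $|t|=t_0$ one has $|\arg p|\le\pi/2-\beta_0$, so that $\mathrm{Re}(pe^{\pm i\beta})\ge|p|\sin(1/|q|)$. Moreover $|1-t|^2|p|\ge(1-t_0^2)/2$. We apply Cauchy's formula to Eq.~\eqref{eq:gen} on this circle and integrate along a ray in $u$, obtaining
\begin{equation}\label{eq:lag}
\int_0^\infty|\ell_n(re^{\pm i\beta})|\,\d r\le\frac{\cot\beta_0}{\sin(1/|q|)}\;t_0^{-n},\qquad \ln\frac1{t_0}=\artanh(\sin\beta_0).
\end{equation}

We also need a bound on $K_{ik}(re^{i\varphi})$ that is uniform in $r>0$. Suppose that $\vartheta:=\pi/2-|\varphi|-1/|k|\ge0$. Shifting the contour by $i\vartheta$ in $K_{ik}(\zeta)=\frac12\int_{\mathbb R}e^{-\zeta\cosh j+i|k|j}\d j$ gives
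\[
K_{ik}(re^{i\varphi})=\frac12e^{-\vartheta|k|}\int_{\mathbb R}e^{i|k|j}A_+A_-\,\d j,\qquad A_\pm=\exp\Big(-\frac r2e^{i(\varphi\pm\vartheta)\pm j}\Big).
\]
Each $A_\pm$ is bounded by one and has total variation $1/\cos(\varphi\pm\vartheta)\le\pi|k|/2$. One integration by parts then yields
\begin{equation}\label{eq:K}
|K_{ik}(re^{i\varphi})|\le\frac{\pi e}{2}\,e^{-(\pi/2-|\varphi|)|k|}.
\end{equation}

The contour in Eq.~\eqref{eq:psin} is now chosen according to the sign of $\delta$. We use $|\Gamma(ik)|^2=\pi/(k\sinh\pi k)$ for the normalization factors.
\begin{enumerate}[(i)]
\item For $\delta>0$, rotate the first term of $g_q$ to $\arg u=\beta$ and the second to $\arg u=-\beta$. The Bessel functions are $O(e^{-\beta|k|})$ by Eq.~\eqref{eq:K}, while $|Z^{i\sigma k}|\le e^{\sigma\beta|k|}$ and $N_k^2\le(2|k|/\pi)\coth(\pi|k|/2)$.
\item For $\delta=0$, rotate to $\arg u=-\beta\,\sgn(q)$. Then $|g_q|\le e^{-\beta|q|/2}$.
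\item For $\delta<0$, rotate to $\arg u=\beta\,\sgn(k)$. Then $|Z^{i\sigma k}|=e^{-\sigma\beta|k|}$, and $K_{ik}/|\Gamma(ik)|=O(|k|^{1/2}e^{\beta|k|})$.
\end{enumerate}
The rotations are allowed because each term is bounded in the sector swept out, where $\ell_n$ decays exponentially. In all three cases the rotated terms are $O(|q|^{1/2}e^{-\beta_0P_0})$. Combining this with Eq.~\eqref{eq:lag} for $n\le P_0\cos\beta_0$, we conclude that, for large $|q|$,
\begin{equation}\label{eq:gap}
|\Psi_q(v,\phi)|\le{\rm const}\cdot|q|^{3/2}\,e^{-I(\beta_0)\,v_0/4}\qquad\text{for all }v\le v_0\cos\beta_0\text{ and all }\phi>0,
\end{equation}
where
\begin{equation}\label{eq:v0}
v_0=\frac{4|q|}{1+\sigma},\qquad I(\beta_0)=\beta_0-\cos\beta_0\;\artanh(\sin\beta_0).
\end{equation}
The constant, and the required size of $|q|$, depend only on $\omega$ and $\beta_0$. The rate $I$ is positive, since $I(0)=0$ and $\d I/\d\beta_0=\sin\beta_0\,\artanh(\sin\beta_0)>0$. Thus the exact states are exponentially small below any fixed fraction of $v_0$, for every $\omega>-3/2$ and every $\theta$. We show in Sec.~\ref{se:five} that $v_0$ is precisely the infimum of the volume over the effective solutions with $D=q$.

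We turn to large volumes, with $q$ and $\phi$ fixed and $\delta\neq0$. By Eqs.~\eqref{eq:psin} and \eqref{eq:gen},
\begin{equation}
G(t):=\sum_{n\ge1}\sqrt n\,\psi_nt^n=\frac{t\,\mathcal L(p)}{(1-t)^2},\qquad \mathcal L(p)=\int_0^\infty e^{-pu}g_q(\phi u)\,\d u .
\end{equation}
Since $g_q$ is bounded, $G$ is analytic in the unit disk, which corresponds to $\mathrm{Re}\,p>0$. With $\mu=\lambda\phi$, the Laplace transform of $\hat C_qg_q=0$ is
\begin{equation}\label{eq:ode}
\big[(p\partial_p+1+i\sigma k)^2+k^2+\sgn(\delta)\mu^2\partial_p^2\big]\mathcal L=0 .
\end{equation}
Its only singular points are $p=\infty$ and the roots of $p^2=-\sgn(\delta)\mu^2$, and they are regular singular points. Hence $G$ continues analytically to a larger disk, slit radially at those singular points that lie on $|t|=1$.

Singularity analysis now applies \cite[Theorem VI.5]{FlS}. Suppose that near each such point $t_j$ the function $G$ is a finite sum of terms $A(1-t/t_j)^{-\nu}$ with $0<\mathrm{Re}\,\nu\le1$, plus a bounded remainder. Then its $n$th Taylor coefficient is the sum of all the terms $At_j^{-n}n^{\nu-1}/\Gamma(\nu)$, up to $O(1/n)$.

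The point $p=\infty$ is $t=1$. The Frobenius solutions there behave as $p^{-1-iP_\pm}$, and Eq.~\eqref{eq:smallZ} fixes their coefficients:
\[
G=\sum_\pm a_\pm\phi^{iP_\pm}\Gamma(1+iP_\pm)(1-t)^{-1+iP_\pm}+O(1).
\]
For $\delta<0$ the other singular points are $p=\pm\mu$, which are not on the unit circle. For $\delta>0$ they are $p=\pm i\mu$, and they lie on it at $t_\pm=e^{\pm2ib_*}$, where $b_*\in(0,\pi/2)$ is defined by
\begin{equation}\label{eq:bstar}
\gamma\phi\tan b_*=\sqrt\delta .
\end{equation}
The exponents of Eq.~\eqref{eq:ode} at these points are $0$ and $-\frac12-i\sigma k$. The large-$Z$ form of $g_q$, whose remainder is integrable, gives
\[
\mathcal L=N_k\sqrt{\frac{\pi}{2\mu}}\;\phi^{i\sigma k}e^{\pm i(\pi/4-\theta)}\,\Gamma\big(\tfrac12+i\sigma k\big)(p\mp i\mu)^{-1/2-i\sigma k}+O(1).
\]
To leading order near $t_\pm$ one has $p\mp i\mu=(1-t/t_\pm)/(4\sin^2b_*)$ and $t/(1-t)^2=-1/(4\sin^2b_*)$. Adding the contributions and writing $Z_*=\phi v\sin^2b_*$, we obtain for $\omega>8/3$
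\begin{equation}\label{eq:large}
\sqrt n\,\psi_n=\sum_\pm a_\pm\frac{\Gamma(1+iP_\pm)}{\Gamma(1-iP_\pm)}\Big(\frac\phi n\Big)^{iP_\pm}
-N_k\sqrt{\frac{2\pi}{\lambda Z_*}}\;Z_*^{i\sigma k}\cos\Big(\frac{vb_*}{2}+\theta-\frac\pi4\Big)+O(1/n).
\end{equation}
For $\omega<8/3$ the same formula holds without the cosine term.

The first two waves carry $P=P_\pm$ and $Q=q+\sigma P_\pm=\pm P_\pm$, so they are the Wheeler-DeWitt waves of classical Brans-Dicke cosmology. Their amplitudes are equal. For $\omega>8/3$ the numbers $P_\pm$ have opposite signs, so one wave is expanding and the other contracting. The cosine term is a pair of waves with $b=\pm b_*$. As shown next, Eq.~\eqref{eq:bstar} is exactly the relation that characterizes the de Sitter epoch.

\section{The effective dynamics with matter}\label{se:five}
We now add a minimally coupled fluid with smooth energy density $\rho(v)$. We assume that either $\rho\equiv0$, or $\rho>0$ and
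\begin{equation}\label{eq:w}
0\le w\le1,\qquad w:=-1-\frac{\d\ln\rho}{\d\ln v}.
\end{equation}
The ratio $w$ of pressure to density need not be constant, so any mixture of dust, radiation and massless scalar fields is allowed. In vacuum we set $w=0$. The constraint becomes $C+M=0$, where $M=N\kappa V\rho=\kappa\gamma^2\Delta\,\phi v^2\rho/12$.

On the constraint surface, $P$ vanishes only at the static vacuum solutions, which we discard. After a time reversal if necessary, we may take $P>0$ and $0<b<\pi/2$. Introduce
\begin{equation}
s=\gamma\phi\tan b,\qquad c=\frac QP,\qquad m=\frac M{P^2},\qquad h=\cos2b,\qquad E=1-\epsilon c .
\end{equation}
The constraint then reads $s^2+c^2+m=1$. Let a prime denote the derivative with respect to the time $\eta$ defined by $f'=\hbar\{f,C+M\}/2P$. Hamilton's equations are
\begin{equation}\label{eq:eom}
\begin{aligned}
(\ln v)'&=F:=hE-(1+h)s^2, &\qquad (\ln\phi)'&=\tfrac23\epsilon c,\\
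(\ln\cot b)'&=U:=c(c-\epsilon)+\tfrac{1+w}2m, & Y'&=-P\big(s^2+\tfrac12m\big).
\end{aligned}
\end{equation}
They imply $h'=(1-h^2)U$, $(\ln s)'=\frac23\epsilon c-U$ and $(\ln P)'=-s^2+\frac{1-w}2hm$, and therefore
\begin{equation}\label{eq:c}
c'=s^2(c-\sigma)-m\Big[\frac\epsilon3+\frac{1-w}2h(c-\epsilon)\Big].
\end{equation}
The classical equations are recovered for $s\to0$ and $b\to0$. The proper time obeys $\tau'=\hbar\kappa N/2P$. With $L=s/\sin^2b$, the proper time and the Hubble parameter are thus given by
\begin{equation}\label{eq:H}
\tau'=\frac{\sqrt\Delta}3L,\qquad \hh=\frac{F}{\sqrt\Delta\,L},\qquad (\ln L)'=\frac23\epsilon c+hU .
\end{equation}
Since $|c|<1$ and the three logarithmic derivatives in Eq.~\eqref{eq:eom} are bounded, every solution exists for all $\eta\in\mathbb R$.

In vacuum $D=P(c-\sigma)$ is conserved, so $v=4P/\sin2b>4|D|/(1+\sigma)$. This bound is approached by data with $b=\pi/4$ and $c\to-1$, which confirms the meaning of $v_0$ in Eq.~\eqref{eq:v0}.

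Let $\omega>8/3$, so that $\sigma<1$ and $\epsilon<3/5$. Matter destroys the conservation of $D$, but there is a monotonic quantity to use instead. For $\rho>0$ one has $m/s^2\propto\rho/(\phi\sin^4b)$, and Eq.~\eqref{eq:eom} gives
\begin{equation}\label{eq:mono}
\Big(\ln\frac m{s^2}\Big)'=1-\sigma c+wE+(1-w)(1+h)\,c(c-\epsilon)\ \ge\ 1-\sigma .
\end{equation}
To check the inequality, note that the last term is negative only for $0<c<\epsilon$. There it exceeds $-\epsilon^2/2$, whereas $\sigma(1-c)>2\epsilon/3>\epsilon^2/2$. Since $m\le1$ and $s\le1$, it follows that $m\to0$ as $\eta\to-\infty$ and $s\to0$ as $\eta\to\infty$. The latter limit also holds in vacuum if $D\ne0$, because $c'=(1-c^2)(c-\sigma)$ then drives $c$ to $\pm1$.

Consider first the past. The constraint gives $(\ln s)'\le\sigma-1+s^2+m/2$. At all sufficiently early times this is negative whenever $s^2<(1-\sigma)/2$. Hence $s$ stays bounded away from zero as $\eta\to-\infty$. Equation \eqref{eq:c} has the form $(c-\sigma)'=s^2(c-\sigma)+O(m)$, and backward integration gives $c\to\sigma$. Thus $s\to\sqrt\delta$, which is Eq.~\eqref{eq:bstar}. Furthermore $U\to\sigma(\sigma-\epsilon)>0$, so $b\to\pi/2$, $L\to\sqrt\delta$ and $F\to-(1-\epsilon\sigma)$. Consequently $\tau\to-\infty$ and
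\begin{equation}\label{eq:dS}
\hh\to-\frac{1-\epsilon\sigma}{\sqrt{\Delta\delta}}=-\frac{\sqrt6\,(\omega-1)}{\sqrt{\Delta(2\omega+3)(3\omega-8)}} .
\end{equation}
This is the value found in vacuum in \cite{SZM}. We see that it does not depend on the matter content.

Consider next the future, where $s\to0$. The constraint and $w\ge0$ give
\[
U\ge\tfrac12(1+c^2-s^2)-\epsilon c\ge\tfrac12(1-\epsilon^2-s^2).
\]
Hence $b\to0$, and the classical regime is reached. Then $F-E\to0$ with $E>1-\epsilon$, and $\liminf(\ln L)'\ge\frac12-\frac\epsilon3>0$. Therefore $\tau\to\infty$, $v\to\infty$ and $\hh\to0^+$. In vacuum, $c\to\pm1$ gives $\hh\tau\to(1\mp\epsilon)/(3\mp\epsilon)$, which are the classical power laws of \cite{OT}.

These limits show that $v$ and $L$ have positive lower bounds along the solution. Since $F$, $F'$ and $(\ln L)'$ are bounded, Eq.~\eqref{eq:H} shows that $\hh$ and $\d\hh/\d\tau$ are bounded, and so is the curvature. The scale factor is bounded below and $\tau$ covers $\mathbb R$, so all causal geodesics are complete.

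It remains to count the bounces. At a zero of $F$ one has $hE=(1+h)s^2$. Thus $0<h<1$ and $s^2<E/2$, which implies
\begin{equation}\label{eq:mU}
m>\tfrac12(1+\epsilon c-2c^2),\qquad U>\tfrac14(2c^2-3\epsilon c+1)>0 .
\end{equation}
Differentiating $F$ at such a point and using Eq.~\eqref{eq:c}, we find
\begin{equation}\label{eq:Fprime}
F'=(1-h)EU+h\big[2E(U-\tfrac23\epsilon c)-\epsilon c'\big]=(1-h)EU+h\big[(c-\sigma)B_0+mB_1\big],
\end{equation}
where
\[
B_0=2c-\epsilon(1+c^2),\qquad B_1=1-\tfrac43\epsilon^2+wE+\tfrac{1-w}2\,\epsilon h(c-\epsilon).
\]
Suppose that $\omega\ge13/3$, which means $\epsilon^2\le9/35$, or $\sigma^2\le5/7$. Then $B_1\ge23/35$ for $c\ge\epsilon$, $B_1\ge37/70$ for $0\le c\le\epsilon$, and $B_1\ge37/70-\epsilon/2>0$ for $c<0$. If $c\le0$ or $c\ge\sigma$, then $(c-\sigma)B_0\ge0$, and so $F'>0$.

If $0<c<\sigma$, Eq.~\eqref{eq:mU} gives
\[
m-(\sigma-c)\big(c+\tfrac12\big)>\tfrac12\big[1-\sigma+c\big(1-\tfrac75\sigma\big)\big]\ge0,
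\]
because the last bracket is linear in $c$ and nonnegative at $c=0$ and $c=\sigma$. It therefore suffices to show that $(c+\frac12)B_1\ge B_0$. For $c\le\epsilon$ we have $c<37/66$, so $B_0\le c<\frac{37}{70}(c+\frac12)$. For $\epsilon<c<\sigma$ we have $\epsilon>3c/5$, so
\[
70\big[\big(c+\tfrac12\big)B_1-B_0\big]>42c^3-52c+23\ge23-\tfrac{104}3\sqrt{\tfrac{26}{63}}>0 .
\]
Hence $F'>0$ at every zero of $F$, and $F$ vanishes only once.

This fails for $8/3<\omega<13/3$, where $2\sigma^2-\epsilon\sigma-1=\frac75\sigma^2-1>0$. Take vacuum data with $c$ slightly below $\sigma$ and with $b$ small. Then $F$ is close to $2c^2-\epsilon c-1$ and is positive. Later $c$ decreases through zero, where $F=-1$. Since $F$ is negative in the far past and positive in the far future, there are at least two bounces. By continuity they survive the addition of a small amount of matter.

We conclude the following for every fluid obeying Eq.~\eqref{eq:w} and all initial data, and also in vacuum if $D\neq0$.
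\begin{enumerate}[(i)]
\item For $\omega>8/3$, the spacetime is causally geodesically complete and has bounded curvature. Up to time reversal, it evolves from the de Sitter contraction \eqref{eq:dS} to a classical Brans-Dicke expansion.
\item For $\omega\ge13/3$, there is exactly one bounce. For each $\omega\in(8/3,13/3)$, there are solutions that bounce, recollapse and bounce again.
\end{enumerate}
The vacuum solutions with $D=0$ must be excluded. They have $c\equiv\sigma$ and $F<\frac75\sigma^2-1$, so for $\omega\ge13/3$ they contract forever.

Finally, the bound $8/3$ cannot be lowered, even in vacuum. For $\sigma\ge1$, Eq.~\eqref{eq:c} gives $c\to1$ and $s\to0$ as $\eta\to-\infty$, so that $U\to1-\epsilon$. If $\epsilon\ne1$, then $h\to-\sgn(1-\epsilon)$. In all cases,
\begin{equation}
F\to-|1-\epsilon|,\qquad (\ln L)'\to\tfrac23\epsilon-|1-\epsilon| .
\end{equation}
The second limit is positive exactly for $-4/3<\omega<8/3$. In this range every nonstatic vacuum solution begins at a finite proper time, where $\phi\to0$. Unless $\omega=0$, one also has $v\to\infty$ and $\hh\to-\infty$ there, which is a time-reversed big rip. For $\omega=8/3$ one has $b\to\pi/2$ and $L\to0$, so again $\hh\to-\infty$. For $\omega\le-4/3$ both $s$ and $b$ tend to zero, and the past is classical.

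\section{Discussion}\label{se:six}
We have carried the bouncing scenario of \cite{SZM} from the effective equations to the quantum theory. The Laguerre transformation reduces the constraint operator \eqref{eq:Chat} to a solvable problem in one dimension and yields the physical Hilbert space \eqref{eq:phys}. The exact states avoid small volumes by Eq.~\eqref{eq:gap} and display the de Sitter branch by Eq.~\eqref{eq:large}. At the effective level, the scenario holds with any fluid obeying Eq.~\eqref{eq:w}, and the single bounce seen numerically in \cite{SZM} is now proved for all $\omega\ge13/3$. This includes the range $\omega>10^4$ allowed by Solar System tests \cite{Will}.

The value $\omega=8/3$ is critical in both descriptions. Above it the effective solutions have a de Sitter epoch, the wave functions acquire the corresponding waves, and the constraint operator requires the boundary condition $\theta$. As in general relativity \cite{ADLP}, this condition can be interpreted as joining an expanding and a contracting de Sitter region at infinite volume. Neither $v_0$ nor $b_*$ depends on it.

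The quantum results concern the vacuum theory on the lattice $v\in4\mathbb N$, with $\phi>0$ and the ordering \eqref{eq:Chat}. The Euclidean and Lorentzian operators of \cite{SZM} are kept unchanged, but we have not proved the same statements for their ordering of $\hat\cc_3$. The effective results concern the constraint \eqref{eq:C}, which omits the residual $\hbar^2$ term, as does the analytic solution of \cite{SZM}. The quantum theory with matter, where $\hat D$ is no longer conserved, remains open.

\end{document}
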